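\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Topologically irreducible representations]{Topologically irreducible representations, the Baer radical and asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Banach algebras have topologically irreducible representations. Every prime positively graded algebra with finite-dimensional components has a faithful one on $\ell^1$, with arbitrarily small prescribed bounds. This computes Dixon's radical $T_1$ for all graded Banach algebras with finite-dimensional components: it is the closure of the Baer radical. Without any grading, a finitely generated Banach algebra has a topologically irreducible representation whenever its closed powers do not stabilize. In general, however, $T_1$ is not the closed Baer radical and is not left-right symmetric.
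\end{abstract}
\maketitle

\section{Introduction}

A radical defined by a class of representations becomes useful when it can be recognized inside the algebra. Quasi-invertibility does this for the Jacobson radical, and shows that left and right modules give the same ideal. For a Banach algebra it is equally natural to use topologically irreducible (TI) representations. P.~G.~Dixon \cite{D} introduced topological radicals in order to study the resulting radical $T_1$ and its companions $T_m$ and $T_\infty$. V.~S.~Shulman and Yu.~V.~Turovskii \cite{ST} developed the theory. They drew attention to the one-sided nature of such definitions and raised the question of symmetry for two related radicals.

The radical $T_1$ lies between the closed Baer radical and the Jacobson radical. Does it coincide with the former? Is it at least symmetric? Already for one generator the first question involves the invariant subspace problem. That problem was solved by Enflo \cite{E} and Read \cite{R86}, and Read \cite{R97} later found a quasinilpotent counterexample. Quasinilpotent counterexamples are now known on Hilbert space (see \cite{X,B}), and their powers can decay arbitrarily fast along a subsequence \cite{B}. Dixon \cite{D} gave a noncommutative radical algebra with $T_\infty\ne\operatorname{Rad}$. In these works the algebra is produced together with the representation. To calculate a radical one has to represent an algebra whose relations and norm are given in advance.

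Section \ref{S2} reduces this task to a property of finite-dimensional modules. Section \ref{S3} verifies the property in two situations. We prove that $T_1$ is the closed Baer radical on all graded Banach algebras with finite-dimensional components (Theorem \ref{baer}). We also prove that a finitely generated residually nilpotent Banach algebra is $T_1$-radical only if it is nilpotent (Theorem \ref{fg}). The case of one generator gives an operator $T$ without invariant subspaces such that $\|T^n\|\le\varepsilon_n$ for \emph{all} $n$, where the numbers $\varepsilon_n>0$ are arbitrary.

Section \ref{S4} answers both questions negatively for general Banach algebras. There is a commutative graded integral domain with no TI representation (Theorem \ref{domain}), so the finiteness assumptions above cannot be dropped. There is also a strongly dense algebra of operators on $L^1$ with no TI right module (Theorem \ref{asym}). Thus none of the radicals $T_m$, $1\le m\le\infty$, is symmetric. We do not obtain an internal description of $T_1$ for arbitrary algebras, and we do not know whether $\ell^1$ can be replaced by Hilbert space in Section \ref{S3}.

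\subsection{Preliminaries}

The scalars are complex. A \emph{representation} of a Banach algebra $A$ is a continuous homomorphism $\pi$ into the bounded operators on a Banach space $X$, and $\|\pi\|$ is its norm as a linear map. It is \emph{TI} if $X\neq0$ and $\pi(A)x$ is dense for every $x\ne0$. It is \emph{topologically $m$-transitive} if in addition the orbit of each linearly independent $m$-tuple is dense in $X^m$, and \emph{strongly dense} if this holds for all $m$. The intersections of the corresponding kernels are $T_1(A)$, $T_m(A)$ and $T_\infty(A)$. An empty intersection is $A$.

The \emph{Baer radical} $\beta(R)$ of an algebra $R$ is the intersection of its prime ideals. It is the smallest semiprime ideal, and it is locally nilpotent. Prime algebras are nonzero by convention. The \emph{closed Baer radical} $\overline\beta(A)$ is the smallest closed semiprime ideal of $A$. If $\pi$ is TI and $J$ is an ideal with $\pi(J)\ne0$, then $\pi(J)X$ spans a dense subspace. Hence $\ker\pi$ is prime, and
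\begin{equation}\label{incl}
\overline\beta(A)\subset T_1(A).
\end{equation}

We write $A^n$ for the span of the products of $n$ elements, and $B=\mathbb C\oplus A$ for $A$ with a unit adjoined. An \emph{$\ell^1$-space} is a finite-dimensional space whose norm is the $\ell^1$-norm in some basis. Direct sums carry the sum of the norms. The norm of an operator on a direct sum is therefore the supremum of the norms of its restrictions to the summands.

\section{\label{S2}Recurrent classes and TI representations}

In this section and the next, a left \emph{module} means a finite-dimensional space $V$ with a representation $\pi_V$ of $A$ that vanishes on some $A^n$. We obtain TI representations as limits of modules.

Three ingredients come from Read's method \cite{R86,R97}; see also \cite{GR}. They are approximate copies of earlier blocks at several levels of accuracy, maps that fold these copies back, and a search for a large coordinate. Here the copies are renormed so that the algebra acts on them with small norm. This removes the need for explicit formulas and lets us respect the given norm of $A$.

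\subsection{Recurrent classes}

We begin with some elementary changes of scale.

\begin{lemma}\label{scale}
Let $W$ be a module and $\delta>0$.
\begin{itemize}
\item[(i)] There is an $\ell^1$-norm on $W$ for which $\|\pi_W\|<\delta$.
\item[(ii)] Let $K$ be a submodule, and give $W/K$ and $K$ any norms. Then $W$ can be identified with $W/K\oplus K$ so that the first coordinate is the quotient map, the second summand is the subspace $K$, and $\|\pi_W-\pi_{W/K}\oplus\pi_K\|<\delta$. For finitely many given operators $\sigma$ on $W$ vanishing on $K$, we may also require $\|\sigma-\dot\sigma\oplus0\|<\delta$, where $\dot\sigma$ is the induced operator on $W/K$.
\item[(iii)] Let $H\subset K\subset W$ be submodules, and give $V=W/K$ and $H$ any norms. Then $W$ can be identified with $V\oplus H\oplus Z$, for an $\ell^1$-space $Z$, so that the first coordinate is the quotient map, the second summand is the subspace $H$, and $\|\pi_W-\pi_V\oplus\pi_H\oplus0\|<\delta$.
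\end{itemize}
\end{lemma}

\begin{proof}
For (i), make $\pi_W$ strictly triangular and multiply the basis vectors by successive powers of a parameter. For (ii), take a linear projection $e$ onto $K$ and use the map $w\mapsto(w+K,\tau ew)$. The only off-diagonal corner is proportional to $\tau$, which may be taken small. For (iii), apply (i) to $Z=K/H$, and then (ii) to $W/H$ and to $W$.
\end{proof}

Let $\mathcal C$ be a nonempty class of nonzero modules, closed under isomorphism. We call $\mathcal C$ \emph{recurrent} if the following holds. Let $V,H\in\mathcal C$ have arbitrary norms, let $I\subset A$ be the annihilator of finitely many members of $\mathcal C$, and let $\delta>0$. Then there are an $\ell^1$-space $Z$ and a representation $\pi$ on $W=V\oplus H\oplus Z$ such that $(W,\pi)\in\mathcal C$ and
\begin{itemize}
\item[(R$_1$)] $\|\pi-\pi_V\oplus\pi_H\oplus0\|<\delta$;
\item[(R$_2$)] $\dist(h,\pi(I)y)<\delta$ whenever $h\in H$ and $y\in W$ have norm at most $1$ and the $V$-component $y_V$ has norm at least $\delta$.
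\end{itemize}

\begin{theorem}\label{criterion}
Suppose that a Banach algebra $A$ has a recurrent class $\mathcal C$. Then $A$ has a contractive TI representation on $\ell^1$. Its kernel is the common annihilator of a sequence $V_n\in\mathcal C$ with $\dim V_n\to\infty$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Adding an approximate copy}

In the following lemma $H$ is a linear subspace of $V$, and need not be a submodule.

\begin{lemma}\label{step}
Let $(V,\pi)$ and $(H,\theta)$ belong to a recurrent class $\mathcal C$, where $V$ is an $\ell^1$-space and $H\subset V$. Let $0<\eta\le1$, and let $|\cdot|$ be an $\ell^1$-norm on $H$ such that
\[
|h|\le\eta\|h\|,\quad \|h\|\le C|h|,\quad
|\theta(a)h|\le\eta|h|,\quad \|\pi(a)h-\theta(a)h\|\le\eta|h|
\]
for $h\in H$ and $\|a\|\le1$. Let $I$ be the annihilator of finitely many members of $\mathcal C$, and let $\delta>0$.

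Then there are a nonzero $\ell^1$-space $Y$, a module $(V\oplus Y,\pi')\in\mathcal C$, a linear map $q:Y\to H$ with $\|qy\|\le C\|y\|$, and a finite set $P\subset I$ with the following properties for $\|a\|\le1$, $v\in V$ and $y\in Y$.
\begin{itemize}
\item[(i)] $\|\pi'(a)v-\pi(a)v\|\le\delta\|v\|$.
\item[(ii)] $\|\pi'(a)y\|\le(2\eta+\delta)\|y\|$.
\item[(iii)] If $\theta(a)=0$, then $\|\pi'(a)y-\pi(a)qy\|\le\delta\|y\|$.
\item[(iv)] If $\|v+y\|\le1/\delta$ and $\|v+qy\|\ge\delta$, then for every $h\in H\subset V$ with $\|h\|\le1$ there is $p\in P$ with $\|\pi'(p)(v+y)-h\|<2\eta$.
\item[(v)] The operator norm of $\theta(a)$ for $|\cdot|$ is at most $\|\pi'(a)\|+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply recurrence to $V$ and $(H,|\cdot|)$, with a tolerance smaller than
$\min(\delta,\delta^2,\eta)/(1+C)^2$. This gives a representation $\pi_1$ on $V\oplus H\oplus Z$. Put
\[
Y=H\oplus Z,\quad q(h,z)=-h,\quad U(v,h,z)=(v+h,h,z),\quad \pi'=U\pi_1U^{-1}.
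\]
Both $U$ and $U^{-1}$ have norm at most $1+C$. By (R$_1$), $\pi'(a)$ is within $\delta$ of the operator
\[
(v,h,z)\longmapsto\bigl(\pi(a)v+\theta(a)h-\pi(a)h,\ \theta(a)h,\ 0\bigr).
\]
This gives (i), (ii), (iii) and (v).

In (iv), the vector $U^{-1}(v+y)$ has norm at most $(1+C)/\delta$, and its $V$-component is $v+qy$. After normalizing it we can use (R$_2$). We obtain $p\in I$ such that $\pi'(p)(v+y)$ is at distance less than $\eta$ from $U(0,h,0)=(h,h,0)$. The latter vector is at distance $|h|\le\eta$ from $(h,0,0)$. The triples $(v,y,h)$ in (iv) form a compact set and the required inequality is strict, so finitely many $p$ suffice.
\end{proof}

\subsection{The limit representation}

\begin{proof}[Proof of Theorem \ref{criterion}]
\emph{Construction.} We work in stages. Stage $n$ ends with a module $(V_n,\theta_n)\in\mathcal C$ on an $\ell^1$-space. At stage $1$ take any member of $\mathcal C$, normed so that $\|\theta_1\|\le1/2$. Stage $n+1$ consists of $n$ applications of Lemma \ref{step}, called steps, to which we assign the \emph{levels} $n,n-1,\dots,1$ in this order.

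Number all steps consecutively by $\nu=1,2,\dots$, and let $j(\nu)$ be the level of step $\nu$. This step produces a space $X_\nu=X_{\nu-1}\oplus Y_\nu$, a representation $\pi_\nu$, a map $q_\nu$ and a set $P_\nu$. Here $(X_0,\pi_0)=(V_1,\theta_1)$.

When stage $n$ ends, let $M_n$ be the maximum of $1$ and the norms of the elements of all sets $P_\nu$ chosen so far. Put $\eta_n=2^{-n-2}/M_n$. By Lemma \ref{scale}(i), followed by multiplication by a small constant, there is an $\ell^1$-norm $|\cdot|_n\le\eta_n\|\cdot\|$ on $V_n$ for which $\theta_n$ has norm at most $\eta_n$. Choose $C_n\ge C_{n-1}$ with $\|\cdot\|\le C_n|\cdot|_n$, where $C_0=1$.

At a step $\nu$ of level $j$ in stage $n+1$, apply Lemma \ref{step} to $(X_{\nu-1},\pi_{\nu-1})$ and $(V_j,\theta_j)$, with the data $|\cdot|_j,\eta_j,C_j$. Let $I$ be the annihilator of $V_1,\dots,V_n$, and take
\begin{equation}\label{delta}
\delta=\delta_\nu=2^{-\nu}\frac{\eta_n}{C_nm_\nu},
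\end{equation}
where $m_\nu\ge1$ bounds the norms of the elements of $P_1,\dots,P_{\nu-1}$. The sum of all tolerances after stage $j$ is at most $\eta_j/C_j$. So property (i) for the preceding steps gives the last hypothesis of the lemma.

Let $X$ be the completion of $\bigcup X_\nu$. It is isometric to $\ell^1$. By (i) and (ii), $\|\pi_\nu\|\le1/2+\sum\delta_\kappa\le1$. By (i),
\begin{equation}\label{tail}
\|\pi_\lambda(a)x-\pi_\nu(a)x\|\le\|a\|\,\|x\|\sum_{\kappa>\nu}\delta_\kappa
\qquad(x\in X_\nu,\ \lambda\ge\nu).
\end{equation}
Extend $\pi_\nu$ by zero on the later summands. These representations converge strongly to a contractive representation $\pi$, and \eqref{tail} also holds with $\pi$ in place of $\pi_\lambda$.

If $a$ annihilates every $(V_n,\theta_n)$, then $\pi(a)=0$. Conversely, $\pi(a)=0$ implies $\|\pi_\nu(a)\|\to0$ by \eqref{tail}. Every level occurs infinitely often, so (v) gives $\theta_j(a)=0$ for all $j$. It remains to prove irreducibility.

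\emph{Folding the tail.} Fix a unit vector $x=x_0+\sum_{\mu\ge1}x_\mu$, where $x_0\in X_0$ and $x_\mu\in Y_\mu$. For a step $\nu$ in stage $n+1$, put
\[
f_\nu=\sum_{\mu>\nu,\ j(\mu)\le n}q_\mu x_\mu .
\]
Then $f_\nu\in V_n$ and $\|f_\nu\|\le C_n$. We claim that
\begin{equation}\label{fold}
\Bigl\|\pi(p)x-\pi_\nu(p)\Bigl(\sum_{\mu\le\nu}x_\mu+f_\nu\Bigr)\Bigr\|\le2^{1-n}
\qquad(p\in P_\nu).
\end{equation}
Put $\Delta=\|p\|\sum_{\kappa>\nu}\delta_\kappa$. Since $\nu\ge n$, \eqref{delta} gives $\Delta\le2^{-n}/C_n$. We estimate the contribution of each $x_\mu$.

If $\mu\le\nu$, it is at most $\Delta\|x_\mu\|$ by \eqref{tail}. If $\mu>\nu$ and $j(\mu)>n$, then $\eta_{j(\mu)}\|p\|\le\eta_{n+1}M_{n+1}$. Hence (ii) and \eqref{tail} give
\[
\|\pi(p)x_\mu\|\le(2^{-n-2}+\Delta)\|x_\mu\|.
\]
If $\mu>\nu$ and $j(\mu)\le n$, then $\theta_{j(\mu)}(p)=0$. By (iii) and \eqref{tail}, $\pi(p)x_\mu$ is within $\Delta\|x_\mu\|$ of $\pi_{\mu-1}(p)q_\mu x_\mu$. This vector is within $C_n\Delta\|x_\mu\|$ of $\pi_\nu(p)q_\mu x_\mu$. Summation proves \eqref{fold}.

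\emph{A large coordinate.} Fix a level $k$. For $n\ge k$, let $\nu=\nu(n)$ be the step of level $k$ in stage $n+1$, and put
\[
u_n=\sum_{\mu<\nu}x_\mu+f_\nu+q_\nu x_\nu,\qquad c_n=2^{-n}/C_n.
\]
We claim that $\|u_n\|\ge c_n$ for infinitely many $n$.

Suppose not. The vector $f_\nu+q_\nu x_\nu$ belongs to $V_n$, so it does not affect the components added during stage $n+1$. The steps of that stage which precede $\nu$ are exactly those of level greater than $k$. For all large $n$, the corresponding $x_\mu$ therefore have total norm less than $c_n$. Separating the levels at most $k$ from the others, we obtain for large $n$
\[
\|f_\nu+q_\nu x_\nu\|\le C_k\sum_{\mu\ge\nu}\|x_\mu\|+C_n\sum_{m>n}c_m .
\]
The right side tends to zero. Thus $u_n\to x$, which contradicts $\|u_n\|<c_n\to0$.

Now take $n$ with $\|u_n\|\ge c_n$. We have $\delta_\nu\le c_n$ and $1+C_n\le1/\delta_\nu$. So (iv) applies to $v=\sum_{\mu<\nu}x_\mu+f_\nu$ and $y=x_\nu$. Together with \eqref{fold}, and letting $n\to\infty$, it shows that
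\[
\dist(h,\pi(A)x)\le2\eta_k\qquad(h\in V_k,\ \|h\|\le1).
\]
The spaces $V_k$ increase, their union is dense, and $\eta_k\to0$. Hence $\pi(A)x$ is dense.
\end{proof}

\section{\label{S3}Calculation of the radical}

We now find recurrent classes. The arguments use the norm of $A$ only through the continuity of finite-dimensional representations.

\subsection{Filtered algebras}

\begin{theorem}\label{filtered}
Let $A=F_1\supset F_2\supset\cdots$ be closed ideals of finite codimension in a Banach algebra, with $F_iF_j\subset F_{i+j}$. If the algebra $\gr A=\bigoplus_{n\ge1}F_n/F_{n+1}$ is prime, then $A$ has a contractive TI representation on $\ell^1$ with kernel $\bigcap F_n$.
\end{theorem}

\begin{proof}
Put $F_0=B$ and $\gr_n=F_n/F_{n+1}$. The annihilator of $B/F_d$ is $F_d$. By Theorem \ref{criterion}, it suffices to show that the modules isomorphic to $B/F_d$, $d\ge1$, form a recurrent class. Fix normed modules $V=B/F_d$ and $H=B/F_e$, an ideal $I=F_N$, and $\delta>0$. Put $D=d+e$.

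\emph{Choice of layers.} Let $E_k$ be the space of linear maps $B\to H$ that vanish on $F_k$, and let $E=\bigcup E_k$. The algebra acts on $E$ by $(af)(r)=f(ra)$. The map $h\mapsto(r\mapsto rh)$ embeds the module $H$ in $E_e$.

We choose integers $M_1\ge N+2D$, $M_{i+1}\ge M_i+D$, and maps $\varphi_i\in E_{M_i+1}$, for $1\le i\le p$, with the following property. Whenever $k<e$, $o<d$,
\[
0\ne\Theta=\sum_l r_l\otimes\lambda_l\in\gr_k\otimes H^*,\qquad 0\ne y_0\in\gr_o,
\]
there are $i$ and $s\in\gr_{M_i-k-o}$ such that
\begin{equation}\label{detect}
\sum_l\lambda_l\bigl(\varphi_i(r_lsy_0)\bigr)\ne0 .
\end{equation}

First consider one pair $\Theta,y_0$. We may assume that the $\lambda_l$ form a basis and that $r_1\ne0$. Each ideal $\bigoplus_{n\ge M}\gr_n$, $M\ge1$, of the prime algebra $\gr A$ is nonzero. So $r_1sy_0\ne0$ for homogeneous $s$ of arbitrarily large degree; this remains true when $r_1$ or $y_0$ is a scalar. A scalar functional that is nonzero on this product, multiplied by the first vector of the dual basis of $H$, gives \eqref{detect}.

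The left side of \eqref{detect} is linear in $\Theta\otimes y_0$. Thus each new $\varphi_i$ that treats a previously untreated pair reduces the common kernel of the chosen forms in one of the finitely many finite-dimensional spaces $\gr_k\otimes H^*\otimes\gr_o$. After finitely many choices all pairs are treated.

Put $N_i=M_i-D+1$ and define
\[
L_i=F_{N_i}/F_{M_i+1},\qquad L=\bigoplus_iL_i,\qquad
\psi:L\to E,\quad \psi(u_1,\dots,u_p)=\sum_i u_i\varphi_i.
\]
The map $\psi$ intertwines the actions of $A$. For $s\in F_{N_i}$, left multiplication gives a linear map $\sigma_{i,s}:B/F_D\to L_i$. Let $\Sigma$ be the span of all these maps. We claim that
\begin{equation}\label{onto}
\psi(\Sigma y)\supset E_e\supset H\qquad(y\in B/F_D,\ y\notin F_d/F_D).
\end{equation}
Let $y$ have leading term $y_0\in\gr_o$, and let $k<e$. If $s\in F_{M_i-k-o}\subset F_{N_i}$, then $sy\varphi_i\in E_{k+1}$. Its class in $E_{k+1}/E_k=\operatorname{Hom}(\gr_k,H)$ is $r\mapsto\varphi_i(rsy_0)$. By \eqref{detect}, no nonzero functional annihilates all these classes. So they span $E_{k+1}/E_k$, and induction on $k$ proves \eqref{onto}.

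\emph{Separation of the layers.} Choose complements $F_n=B_n\oplus F_{n+1}$, and identify $W=B/F_{M_p+1}$ with $\bigoplus_{n\le M_p}B_n$. Divide the degrees into consecutive blocks: the initial block $[0,D-1]$, the intervals $[N_i,M_i]$, and singletons for the remaining degrees. Let $w=0$ on the initial block and $w=3^\nu$ on the $\nu$th subsequent block. Let $\pi_\tau$ be the conjugate of $\pi_W$ by the operator that multiplies $B_n$ by $\tau^{w(n)}$.

The matrix entries of $\pi_\tau(a)$ are $\tau^{w(m)-w(n)}a_{mn}$, where $a_{mn}:B_n\to B_m$ is zero unless $m>n$. As $\tau\to0$, the representation $\pi_\tau$ therefore converges in norm to its block diagonal part $\pi_0$, and
\[
(W,\pi_0)=B/F_D\oplus L\oplus Z_0
\]
with zero action on $Z_0$. Extend the members of $\Sigma$ by zero on $L\oplus Z_0$. Then
\begin{equation}\label{inner}
\tau^{-w(N_i)}\pi_\tau(s)\longrightarrow\sigma_{i,s}\qquad(s\in F_{N_i}).
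\end{equation}
Indeed, $s_{mn}=0$ unless $m\ge n+N_i$, and the exponent of $\tau$ in this entry is $w(m)-w(n)-w(N_i)$. If $n<D$, the exponent is nonnegative, and it is zero exactly when $m\le M_i$. If $n\ge D$, then $m$ lies in a later block than both $n$ and $N_i$, since no block has more than $D$ elements. In that case $w(m)\ge3\max(w(n),w(N_i))$, and the exponent is positive.

\emph{Verification of recurrence.} Let $K=\ker\psi$, and put $\dot W=(W,\pi_0)/K$. By \eqref{onto}, $H$ is a submodule of $L/K\subset\dot W$. It lies in the kernel of the natural map $\dot W\to B/F_D\to V$. Lemma \ref{scale}(iii) identifies $\dot W$ with $V\oplus H\oplus Z_1$, with action within $\delta/3$ of $\pi_V\oplus\pi_H\oplus0$.

For $y\in\dot W$ and $h$ as in (R$_2$), \eqref{onto} gives $\sigma\in\Sigma$ with $\dot\sigma y=h$. By compactness there is a finite set $\Sigma_0\subset\Sigma$ which achieves $\|\dot\sigma y-h\|<\delta/3$ for all such pairs.

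By Lemma \ref{scale}(i) and (ii), we can identify $W$ with $\dot W\oplus K$, where $K$ is an $\ell^1$-space, so that $\pi_0$ is within $\delta/3$ of $\pi_{\dot W}\oplus0$ and each $\sigma\in\Sigma_0$ is within $\delta/3$ of $\dot\sigma\oplus0$. Finally choose $\tau$ so small that $\|\pi_\tau-\pi_0\|<\delta/3$ and, by \eqref{inner}, each $\sigma\in\Sigma_0$ is within $\delta/3$ of $\pi_\tau(F_N)$. Then $\pi_\tau$ satisfies (R$_1$) and (R$_2$) with $Z=Z_1\oplus K$.
\end{proof}

\subsection{Graded algebras and the Baer radical}

A Banach algebra $A$ is called \emph{graded} if it has a dense graded subalgebra $R=\bigoplus_{n\ge1}R_n$, with closed components, on which the automorphisms $\sum r_n\mapsto\sum\zeta^nr_n$, $|\zeta|=1$, are isometric. Every $a\in A$ then has Fourier coefficients $a_n\in R_n$, which depend continuously on $a$, and $a$ is the limit of its Fej\'er means.

\begin{theorem}\label{baer}
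Let $A$ be a graded Banach algebra with all $R_n$ finite-dimensional. The closure of every graded prime ideal of $R$ is the kernel of a contractive TI representation of $A$ on $\ell^1$. Moreover,
\[
T_1(A)=\overline\beta(A)=\overline{\beta(R)} .
\]
\end{theorem}

\begin{proof}
For a graded ideal $P$ of $R$, Fej\'er's theorem gives
\[
\overline P=\{a\in A:a_n\in P\text{ for all }n\}.
\]
If $P$ is prime, put $F_n=\{a:a_i\in P\text{ for }i<n\}$. Then $\gr A\cong R/P$ and $\bigcap F_n=\overline P$, so Theorem \ref{filtered} gives the first assertion.

The largest graded ideal inside a prime ideal is prime, as one sees by considering terms of lowest degree. So $\beta(R)$ is the intersection of the graded prime ideals $P$, and
\[
T_1(A)\subset\bigcap\overline P=\overline{\beta(R)}.
\]
A closed semiprime ideal of $A$ meets the dense subalgebra $R$ in a semiprime ideal. Hence $\overline{\beta(R)}\subset\overline\beta(A)$. Now use \eqref{incl}.
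\end{proof}

\begin{corollary}\label{abstract}
Let $R=\bigoplus_{n\ge1}R_n$ be a graded algebra with finite-dimensional components. Then $R$ acts faithfully and topologically irreducibly by bounded operators on some Banach space if and only if $R$ is prime. In that case, for any norms $|\cdot|_n$ on the spaces $R_n$, there is such an action $\pi$ on $\ell^1$ with $\|\pi(r)\|\le|r|_n$ for all $n$ and $r\in R_n$.
\end{corollary}

\begin{proof}
Necessity was noted before \eqref{incl}. For sufficiency, choose $0<\omega_n\le1$ successively so that the norm $\sum\omega_n|r_n|_n$ is submultiplicative. Apply Theorem \ref{baer} to the completion.
\end{proof}

For $R=t\,\mathbb C[t]$ this gives the operator mentioned in the introduction. As another example, Golod \cite{G} constructed a finitely generated graded nil algebra that is not nilpotent. It differs from its Baer radical, so it has a prime graded quotient. Hence there is a finitely generated algebra of nilpotent operators on $\ell^1$ without nontrivial closed invariant subspaces.

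\subsection{Finitely generated algebras}

If we do not prescribe the kernel, neither a grading nor primeness is needed. The proof imitates the passage to a minimal set in topological dynamics.

\begin{theorem}\label{fg}
Let $A$ be a finitely generated Banach algebra whose closed powers $\overline{A^n}$ are pairwise distinct. Then $A$ has a contractive TI representation on $\ell^1$. In particular, a finitely generated Banach algebra with $\bigcap\overline{A^n}=0$ is $T_1$-radical if and only if it is nilpotent.
\end{theorem}

\begin{proof}
Put $F_0=B$ and $F_n=\overline{A^n}$. These ideals have finite codimensions tending to infinity. We construct a recurrent class.

\emph{A minimal family.} Let $\mathcal H_k$ be the set of left ideals of codimension $k$ in $B$ that contain $F_k$. It is a nonempty compact subset of a Grassmannian of $B/F_k$. Every cyclic module of dimension $k$ is isomorphic to $B/L$ for some $L\in\mathcal H_k$.

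By a \emph{family} we mean a sequence of nonempty closed sets $\mathcal K_k\subset\mathcal H_k$ such that $L'\in\mathcal H_l$ belongs to $\mathcal K_l$ whenever $B/L'$ is isomorphic to a subquotient of $B/L$ for some $L\in\mathcal K_k$. Compactness and Zorn's lemma give a minimal family $(\mathcal K_k)$. Compactness also gives a chain $L_1\supset L_2\supset\cdots$ with $L_k\in\mathcal K_k$, since finite chains of every length exist.

Let $G_n=F_n^\perp\subset B^*$. The algebra acts on $\bigcup G_n$ from the right by $(\varphi a)(r)=\varphi(ar)$. The \emph{order} of $\varphi$ is the least $n$ with $\varphi\in G_n$. If $\varphi$ has order $n\ge2$, then some $\varphi a$ has order $n-1$. So an invariant subspace is infinite-dimensional exactly when it contains elements of every order. This property passes to intersections of chains, because each $G_n$ is finite-dimensional. Hence $\bigcup L_k^\perp$ contains a minimal infinite-dimensional invariant subspace $\Gamma$.

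Let $\mathcal C$ consist of the modules isomorphic to $U^*$, where $U$ is a nonzero finite-dimensional invariant subspace of $\Gamma$. Each is a quotient of some $B/L_k$. Fix $V=U^*$ and $H$ in $\mathcal C$, an annihilator $I$, and $\delta>0$. Choose $N$ with $A^N\subset I$.

\emph{Uniform generation.} For a linear functional $y$ on $\Gamma$, consider the invariant subspace $\Gamma(y)=\{\varphi\in\Gamma:y(\varphi B)=0\}$. We claim that for some $k$
\begin{equation}\label{uniform}
y|_U\ne0\quad\Longrightarrow\quad\Gamma(y)\subset G_k .
\end{equation}
Otherwise there is a vector $u$ in a basis of $U$ such that every finite part of the system
\[
y(u)=1,\qquad \dim(\Gamma(y)\cap G_l)\ge l\quad(l=1,2,\dots)
\]
has a solution. Each dimension condition is the vanishing of minors of a matrix that depends linearly on $y$. So this is a system of polynomial equations in countably many unknowns, and the equations generate a proper ideal. It has a complex solution, since a field extension of $\mathbb C$ of at most countable dimension is $\mathbb C$. For that solution, $\Gamma(y)$ is infinite-dimensional and does not contain $u$. This contradicts the minimality of $\Gamma$.

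Increase $k$ so that $U'=\Gamma\cap G_{k+N}$ contains $U$. Let $U''\supset U'$ be any finite-dimensional invariant subspace of $\Gamma$. Then
\begin{equation}\label{generate}
A^Ny\supset(U''/U')^*\qquad(y\in(U'')^*,\ y|_U\ne0).
\end{equation}
Indeed, extend $y$ to $\Gamma$. If $\varphi\in U''$ is annihilated by $A^Ny$, then $\varphi A^N\subset\Gamma(y)\subset G_k$ by \eqref{uniform}. Thus $\varphi\in U'$.

\emph{Recurrence.} Call a module $M$ \emph{attainable} if for every $\varepsilon>0$ there is a representation on some $M\oplus Z$, with $Z$ an $\ell^1$-space, that is within $\varepsilon$ of $\pi_M\oplus0$ and is isomorphic to one of the modules $(U''/U')^*$. This does not depend on the norm of $M$. Attainability passes to limits of representations and, by Lemma \ref{scale}, to subquotients.

The $L\in\mathcal K_l$ with $B/L$ attainable form a closed set. Indeed, convergence in the Grassmannian gives convergence of the quotient representations on a common complement. This set is also nonempty. For if $U''$ contains an element of sufficiently large order, then $A^l$ does not annihilate $(U''/U')^*$. That module then has a cyclic subquotient of dimension $l$, which is a subquotient of a member of $\mathcal C$. These sets therefore form a family, and by minimality they equal the $\mathcal K_l$. In particular, $H$ is attainable.

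Choose $U''$ so that $(U''/U')^*=H\oplus Z_0$, with action within $\delta/2$ of $\pi_H\oplus0$. Apply Lemma \ref{scale}(iii), with tolerance $\delta/2$, to
\[
(U''/U')^*\subset(U''/U)^*\subset(U'')^*.
\]
This gives (R$_1$), and \eqref{generate} gives (R$_2$). Theorem \ref{criterion} now applies.

For the last assertion, if two closed powers coincide, then all later ones coincide with them. When their intersection is zero, $A$ is therefore nilpotent. Conversely, a nilpotent algebra is $T_1$-radical by \eqref{incl}.
\end{proof}

\section{\label{S4}Algebras without TI representations}

With infinitely many generators a new obstruction appears. An element may be indistinguishable from elements of small norm once it is multiplied, on one side, by a long product.

\subsection{A cancellation lemma}

A representation $\pi$ on $X$ is \emph{essential} if $\pi(A)X$ spans a dense subspace. Every TI representation is essential.

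\begin{lemma}\label{cancel}
Let a Banach algebra $A$ be generated by a set $\mathcal G$. Suppose that for each $x\in\mathcal G$ and $\varepsilon>0$ there are $m$ and a sequence $w_j\in A$ with $\|w_j\|\le\varepsilon$ such that $(x-w_j)y\to0$ for every product $y$ of $m$ elements of $\mathcal G$. Then $A$ has no essential representation on a nonzero space.
\end{lemma}

\begin{proof}
Let $\pi$ be essential. The ranges of the generators span a dense subspace. By induction, so do the ranges of the products of $m$ generators. On their span, $\pi(w_j)\to\pi(x)$ pointwise. Hence $\|\pi(x)\|\le\varepsilon\|\pi\|$. It follows that $\pi=0$ and $X=0$.
\end{proof}

\subsection{A commutative integral domain}

The next construction rests on the classical fact that an inductive limit of Banach spaces with injective connecting maps need not be Hausdorff.

\begin{theorem}\label{domain}
There is a nonzero separable commutative graded Banach algebra $A$ without zero divisors that has no essential representation on a nonzero space. In particular, $\overline\beta(A)=0$ and $T_1(A)=A$.
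\end{theorem}

\begin{proof}
Take commuting variables $z_{k,j}$, where $k\ge0$ and $j\ge1$. Let $P_n$ be the Banach space of homogeneous formal series of degree $n$ with absolutely summable coefficients. Choose a sequence $x_1,x_2,\dots$ in which every variable occurs infinitely often and the first index of $x_n$ is less than $n$.

Define linear substitutions $R_n$ and $J_n$ by $J_1=\mathrm{id}$, $J_{n+1}=R_nJ_n$ and
\[
R_nz_{n,j}=nJ_nx_n+j^{-1}z_{n,j},\qquad R_nz_{k,j}=z_{k,j}\quad(k\ne n).
\]
The form $J_nx_n$ involves only variables with first index less than $n$. Hence $R_n$ is bounded and injective on $P_1$, and it maps the algebraic span of the variables onto itself. On $P_m$ it is the restriction of $R_n^{\otimes m}$ to symmetric $\ell^1$-tensors. This map is bounded, and it is injective because it is a product of maps that apply $R_n$ in one coordinate at a time.

Put $J_{n,k}=R_{k-1}\cdots R_n$ for $k>n$, and define
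\[
f*g=(J_{n,n+m}f)(J_{m,n+m}g)\qquad(f\in P_n,\ g\in P_m).
\]
This is an associative and commutative product on $\bigoplus_{n\ge1}P_n$. Choose $\omega_1=1$ and then $\omega_n>0$ so that $\sum\omega_n\|f_n\|$ is submultiplicative. Let $A$ be the completion. The product of nonzero homogeneous elements is nonzero, so consideration of lowest degrees shows that $A$ has no zero divisors.

The $*$-products of $n$ variables are the images under $J_n$ of the monomials of degree $n$. They span a dense subspace of $P_n$, so the variables generate $A$. Finally,
\[
J_{n+1}(x_n-n^{-1}z_{n,j})=-(nj)^{-1}z_{n,j}\longrightarrow0\qquad(j\to\infty).
\]
Thus $(x_n-n^{-1}z_{n,j})*y\to0$ for $y\in P_n$, while $\|n^{-1}z_{n,j}\|=1/n$. Each variable equals $x_n$ for arbitrarily large $n$, so Lemma \ref{cancel} applies.
\end{proof}

\subsection{Asymmetry}

We now arrange the same obstruction on one side only. The underlying weighted translation is of Bishop type; compare \cite{Da}.

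\begin{theorem}\label{asym}
There is a separable, norm-closed, strongly dense algebra $A$ of operators on $L^1[0,1]$ such that $A^{\mathrm{op}}$ has no essential representation on a nonzero space. Consequently
\[
T_m(A)=0,\qquad T_m(A^{\mathrm{op}})=A^{\mathrm{op}}\qquad(1\le m\le\infty).
\]
\end{theorem}

\begin{proof}
\emph{Weights.} On the group $\mathbb Z_2$ of $2$-adic integers, with Haar measure, put $g(t)=\exp(-|t|_2^{-3})$ and $g(0)=0$. Let
\[
G_0=1,\qquad G_i(t)=g(t)g(t+1)\cdots g(t+i-1),\qquad h_k=\min_{0\le i\le k}e^{i^2}G_i .
\]
The functions $h_k$ are continuous and decrease from $h_0=1$. Their zeros lie in $\{0,-1,\dots,1-k\}$. Among $i$ consecutive $2$-adic integers, one is divisible by a power of $2$ exceeding $i/2$. Hence $G_i\le e^{-i^3/8}$.

Put $\varepsilon_m=\max(e^{-m},e^{m^2-m^3/64})$, so that $\varepsilon_m\to0$. Then
\begin{equation}\label{weight}
g(t)h_l(t+1)\le\varepsilon_mh_k(t)\qquad\text{if }l\ge\max(m,k-1).
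\end{equation}
To see this, let $h_k(t)=e^{i^2}G_i(t)$ with $i\le k$. If $i>m/2$, the left side is at most $e^{(i-1)^2}G_i(t)\le e^{-m}h_k(t)$. If $i\le m/2$, it is at most
\[
e^{m^2}G_{m+1}(t)=e^{m^2}G_i(t)G_{m+1-i}(t+i)\le e^{m^2-m^3/64}h_k(t).
\]

\emph{The algebra.} Let $\Omega$ be the countable set of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\{1,2,\dots\}\cup\{\infty\}$ that have only finitely many finite entries. Let $|\omega|$ be the position of the last finite entry, with $|o|=0$ for $o=(\infty,\infty,\dots)$. Let $X$ be the $\ell^1$-sum of the spaces
\[
X_\omega=L^1(\mathbb Z_2,h_{|\omega|}\,dt),\qquad\omega\in\Omega.
\]
It is a separable nonatomic $L^1$-space, and so is isometric to $L^1[0,1]$.

A \emph{rule of type $(n,J)$} is a partial map of $\Omega$ of the form
\[
\sigma\omega=(u_1,\dots,u_n,\omega_{n+2},\omega_{n+3},\dots),
\]
where both the word $u$ and membership of $\omega$ in the domain depend only on the numbers $\min(\omega_i,J)$, $i\le n+1$. Let $O\subset\mathbb Z_2$ be clopen with $0\notin O$, and let $\sigma$ be a partial map. Define $S(O,\sigma)$ to send $f\in X_\omega$ to the function $t\mapsto(1_Of)(t-1)$ in $X_{\sigma\omega}$, or to zero if $\sigma\omega$ is undefined. Its norm is
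\[
\sup_\omega\ \operatorname*{ess\,sup}_{t\in O}\ h_{|\sigma\omega|}(t+1)/h_{|\omega|}(t).
\]
Let $\mathcal G$ be the countable set of those $S(O,\sigma)$, with $\sigma$ a rule, that are bounded. Let $A$ be the closed algebra generated by $\mathcal G$.

For a rule of type $(n,J)$, the operator is bounded whenever $O$ misses the set $Z_n=\{0,-1,\dots,-n\}$. Indeed, if $|\omega|\le n+1$, then $h_{|\omega|}\ge h_{n+1}$ is bounded below on $O$. If $|\omega|>n+1$, then $|\sigma\omega|=|\omega|-1$, and \eqref{weight} bounds the ratio by $1/\min_Og$.

\emph{Right modules.} Let $x=S(O,\sigma)\in\mathcal G$ be nonzero, with $\sigma$ of type $(n,J)$. For $m>n$ and $j\ge J$, obtain $\sigma_{m,j}\omega$ from $\sigma\omega$ by replacing each of its first $m$ entries by its minimum with $j$. This is a rule of type $(m,j)$, and $|\sigma_{m,j}\omega|\ge\max(m,|\omega|-1)$. By \eqref{weight}, the operator $w_j=S(O,\sigma_{m,j})$ belongs to $\mathcal G$ and
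\[
\|w_j\|\le\varepsilon_m/\min\nolimits_Og .
\]

For fixed $j$, write $\alpha\sim_k\alpha'$ if $\min(\alpha_i,j)=\min(\alpha_i',j)$ for all $i$, and $\alpha_i=\alpha_i'$ for $i>k$. Thus $\sigma\omega\sim_m\sigma_{m,j}\omega$, and $\sim_0$ is equality. A rule of type $(n',J')$ with $J'\le j$ is defined at both or neither of two $\sim_k$-related points. If $k\ge1$, their images are $\sim_{k-1}$-related. Hence, for every product $y$ of $m$ generators, $y(x-w_j)=0$ for all large $j$. Lemma \ref{cancel} therefore applies to $A^{\mathrm{op}}$.

\emph{Strong density.} Let $\mathcal A$ be the strong closure of $A$. It is an algebra. Fix $\omega,\omega'\in\Omega$. For $n\ge\max(|\omega|,|\omega'|)$, consider the rule of type $(n,J)$ with $u=(\omega_1',\dots,\omega_n')$ and domain
\[
\{\alpha:\min(\alpha_i,J)=\min(\omega_i,J)\text{ for }i\le n+1\}.
\]
As $J\to\infty$, these rules decrease to a partial map $\sigma_n$, defined at the sequences that agree with $\omega$ in the first $n+1$ places. Thus $S(O,\sigma_n)\in\mathcal A$ if $O$ misses $Z_n$.

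Now assume only that $O$ misses $Z_{|\omega|}$. Every $\alpha\ne\omega$ in the domain of $\sigma_n$ has $|\alpha|>n+1$, so the operators $S(O,\sigma_n)$ are bounded uniformly in $n$. Removing shrinking clopen neighbourhoods of $Z_n$ from $O$ shows that they belong to $\mathcal A$. As $n\to\infty$, they converge strongly to the operator $S(O,\omega\mapsto\omega')$, supported on $X_\omega$. So this operator belongs to $\mathcal A$.

For $\omega=\omega'=o$, let $O$ increase to $\mathbb Z_2\setminus\{0\}$. We find that $\mathcal A$ contains translation by $1$ on $X_o$, extended by zero. The averages of its first $2^k$ powers converge strongly to the projection $Q$ onto the constants in $X_o$, as is immediate on locally constant functions. Hence $\mathcal A$ contains the rank one operators
\[
S(O',o\mapsto\omega')\,Q\,S(O,\omega\mapsto o):\quad
f\longmapsto\Bigl(\int_Of_\omega\,dt\Bigr)1_{O'+1}\in X_{\omega'} ,
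\]
where $O$ misses $Z_{|\omega|}$ and $0\notin O'$. The functionals occurring here separate the points of $X$. The vectors, which can be chosen independently of the functionals, span a dense subspace. Linear combinations of these operators therefore take any finite linearly independent set arbitrarily close to any prescribed vectors. So $A$ is strongly dense.
\end{proof}

\begin{corollary}
The algebra of Theorem \ref{asym} is Jacobson radical. In each of its representations on a nonzero reflexive space, it annihilates some nonzero vector.
\end{corollary}

\begin{proof}
A simple right module over a Banach algebra can be normed as an essential Banach module, so $A$ has none. If $A$ acts on a nonzero reflexive space $E$, then the right module $E^*$ is not essential. Some nonzero vector of $E^{**}=E$ therefore vanishes on $E^*A$, and $A$ annihilates that vector.
\end{proof}

\end{document}
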